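# The linear separability threshold of a general high-dimensional distribution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample size at which i.i.d. labelled data in high dimension stop being linearly separable. The features need only have one-dimensional marginals with a bounded moment of order $q>4$ and satisfy mild nondegeneracy conditions. The labels may depend on the features in any way that leaves the classes overlapping. The threshold is sharp and is given by a variational formula in the law of one observation, which contains the formulas of Cover and of Candès and Sur. The method also gives the maximal margin and the asymptotics of the logistic maximum likelihood estimator. Under moment conditions alone, it gives exact asymptotics for ridge-penalized convex empirical risk minimization.

## 1. Introduction

Let $(X_i,y_i)$, $i\le n$, be i.i.d. in $\mathbb R^d\times\{\pm1\}$, and put $Z_i=y_iX_i$. An intercept is a constant coordinate of $X$. The data are *separable* if some $w$ has $Z_i\cdot w>0$ for all $i$. Equivalently, $0\notin\operatorname{conv}(Z_1,\dots,Z_n)$. For which $n$ is this likely?

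### Previous results

**Symmetric laws.** For symmetric $Z$ in general position, the threshold is $2d$ [Wendel; Cover].

**General laws.** Cover's probability is a lower bound for every law with a density [Wagner–Welzl]. Separability is unlikely once $n\ge 3d/\alpha$, where $\alpha$ is the Tukey depth of the origin [Hayakawa–Lyons–Oberhauser]. These bounds, like those of [Chardon–Lerasle–Mourtada], do not locate a sharp threshold.

**Gaussian features.** [Candès–Sur] found the threshold in the logistic model and left general feature distributions to future work. [Kuchelmeister], the starting point of this paper, computed the exact finite-sample probability through conic intrinsic volumes. Both arguments rest on rotation invariance. Thresholds are also available for elliptical features [Tang–Ye] and Gaussian mixtures [Mignacco et al.].

**Universality.** [Montanari–Ruan–Saeed–Sohn] proved that the maximal margin has its Gaussian value for independent subgaussian coordinates and for one-layer random features, with single-index labels. For empirical risk minimization (ERM), [Montanari–Saeed] and [Dandi et al.] prove Gaussian equivalence assuming that projections of the features are asymptotically normal. [Han] raises universality of the unpenalized logistic estimator as an open question, even for independent entries.

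**Beyond Gaussian equivalence.** [Yaakoubi et al.] proposed non-Gaussian equations for penalized ERM, and [Louart] proved a related central limit theorem. [Zhang et al.] established such equations for data satisfying a dimension-free Poincaré inequality. They allow more general penalties than we do. Their hypothesis makes quadratic forms in $X$ concentrate, so that all observations share one scalar variance and one scalar leverage.

We assume no independence of coordinates, no normality of projections, no concentration of quadratic forms, and no model for the labels.

### The threshold

Throughout, $d\to\infty$. Laws and losses may depend on $d$, but the constants $q>4$ and $L\ge1$ do not. "Whp" means with probability tending to one. We write $t_-=\max(-t,0)$, and $\|W\|=(\mathbb E|W|^2)^{1/2}$ for a random vector $W$.

**Definition.** Let $\xi$ be one observation and let $N>0$. A pair $(W,V)$ of random vectors in $\mathbb R^d$, defined jointly with $\xi$, is *$N$-admissible* if $W$ is Gaussian and independent of $\xi$, and
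$$N\,\mathbb E\,VV^\top\preceq\operatorname{Cov}(W).$$
The vector $W$ may have any mean and may be degenerate. The vector $V$ may depend on $\xi$ and $W$.

One can think of $W$ as the classifier before it sees $\xi$, and of $V$ as the adjustment that $\xi$ causes. Taking $\xi=Z$, define
$$n_*=\sup\{N:\ \text{some $N$-admissible pair has }\|W\|=1\text{ and }Z\cdot(W+V)\ge0\text{ a.s.}\}.$$

We use four hypotheses.

* **(A1) Moments.** $\mathbb E|a\cdot Z|^q\le L$ for every unit vector $a$.
* **(A2) Scale.** $\sqrt d/L\le|Z|\le L\sqrt d$ almost surely.
* **(A3) Overlap of the classes.** $\mathbb E(a\cdot Z)_-\ge1/L$ for every unit vector $a$.
* **(A4) Irreducibility.** For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for large $d$, every orthogonal projection $P$ of rank at least $\varepsilon d$ satisfies $\mathbb P(|PZ|<c_\varepsilon\sqrt d)\le\varepsilon$.

**Theorem 1 (threshold).** Assume (A1)–(A4). Then $(2-o(1))d\le n_*\le Cd$, and
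$$n_*=\sup_{(m,Q)\ne0}\ \inf_{T\succ0}\ \frac{\operatorname{tr}(QT^{-1})}{\mathbb E\big[(Z\cdot W)_-^2/Z^\top TZ\big]},\tag{1}$$
where $W\sim\mathcal N(m,Q)$ is independent of $Z$. For every fixed $\varepsilon>0$:

(a) If $n\le(1-\varepsilon)n_*$, then whp some unit vector $w$ has $\min_iZ_i\cdot w\ge c(\varepsilon)>0$.

(b) If $n\ge(1+\varepsilon)n_*$, then whp no $w\ne0$ has $Z_i\cdot w\ge0$ for all $i$.

Separability and formula (1) are unchanged by $Z\mapsto\phi(Z)AZ$, for $\phi>0$ and $A$ invertible. So the hypotheses need only hold after such a change, and (A2) is a normalization. Only (A3) involves the labels. The hypotheses, with common constants, are preserved under arbitrary mixtures. Section 7 shows that the exponent $4$ cannot be lowered and that (A4) cannot be dropped.

When quadratic forms do concentrate, the matrices disappear from (1).

**Corollary 2.** Assume (A1), (A3) and $\mathbb P(|Z|<\sqrt d/L)=o(1/d)$. Assume also that
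$$(Z^\top AZ-\operatorname{tr}A)/d\to0\ \text{ in probability whenever }\|A\|_{\rm op}\le1.\tag{2}$$
Then (a) and (b) hold with $n_*$ replaced by $d/h$, where
$$h=\min_{m\in\mathbb R^d}\mathbb E(m\cdot Z+g)_-^2$$
and $g\sim\mathcal N(0,1)$ is independent of $Z$.

This covers independent standardized coordinates with bounded $q$-th moments. It also covers all isotropic log-concave features: see [Pajor–Pastur] for (2) and [Guédon–Milman] for the norm bound. In both cases an intercept and any labels satisfying (A3) are allowed. For Gaussian features and single-index labels, Jensen's inequality restricts $m$ to the span of the intercept and the signal, which gives the Candès–Sur formula.

### Empirical risk minimization

Theorem 1 is derived from a general formula for convex ERM. Let $\xi=(X,y)$ with $y$ real, and set
$$R_\lambda(w)=\frac1n\sum_{i=1}^n\ell(X_i\cdot w,y_i)+\frac\lambda2|w|^2,$$
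$$J_\lambda(W,V)=\mathbb E\,\ell(X\cdot(W+V),y)+\frac\lambda2\|W\|^2.$$
Let $\hat w_\lambda$ minimize $R_\lambda$. Let $F_\lambda$ be the infimum of $J_\lambda$ over $n$-admissible pairs.

**Theorem 3 (ERM).** Suppose that $X$ satisfies (A1), $\mathbb Ey^4\le L$, and $n\asymp d$. Suppose that $\ell(\cdot,y)$ is convex and $0\le\ell(t,y)\le L(1+t^2+y^2)$. Fix $\lambda>0$. The following limits hold in probability.

(a) $\min R_\lambda-F_\lambda\to0$.

(b) Let $(W,V)$ be $n$-admissible with $J_\lambda(W,V)\le F_\lambda+o(1)$. Then $|\hat w_\lambda|-\|W\|\to0$ and
$$\mathbb E_{b,\omega}\,\varphi(b\cdot\hat w_\lambda,\omega)-\mathbb E\,\varphi(b\cdot W,\omega)\to0.$$
Here $(b,\omega)$ is any random pair, independent of the sample and of $W$, with $\mathbb Ebb^\top\preceq LI$. The function $\varphi$ is bounded by $1$ and is $1$-Lipschitz in its first argument.

Taking $(b,\omega)$ to be a fresh observation gives the law of the test score. Taking $b=\sqrt d\,e_j$ with $j$ uniform gives the empirical law of the coefficients.

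The next two theorems extend to general laws the margin formula of [Gardner] and the description of the logistic estimator in [Sur–Candès]. In both, $\xi=Z$.

**Theorem 4 (margin).** Assume (A1), (A2) and $n\asymp d$. Put $\hat\gamma=\max_{|w|\le1}\min_iZ_i\cdot w$. Then $\hat\gamma-\gamma_*\to0$ in probability, where
$$\gamma_*=\sup\{\gamma:\ \text{some $n$-admissible pair has }\|W\|\le1\text{ and }Z\cdot(W+V)\ge\gamma\text{ a.s.}\}.$$

**Theorem 5 (maximum likelihood).** Assume (A1)–(A4), $n\asymp d$ and $n\ge(1+\varepsilon)n_*$. Use the loss $\log(1+e^{-Z\cdot w})$. Then whp the unpenalized minimizer $\hat w_0$ exists, is unique and has norm at most $C$. Moreover $\min R_0-F_0\to0$ in probability. For each sufficiently small fixed $\lambda>0$, whp $|\hat w_0-\hat w_\lambda|\le C\lambda$, with $C$ independent of $\lambda$.

The asymptotics of $\hat w_0$ are therefore obtained by letting $\lambda\downarrow0$ in Theorem 3(b). All our results are asymptotic, and we claim no rates.

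**Method.** We use the leave-one-out method of [El Karoui]. That resolvent entries concentrate under moment bounds on linear forms alone was observed by [El Karoui–Kösters]. Variational replica approximations for general data were developed, non-rigorously, by [Malzahn–Opper].

The main new steps are a self-averaging lemma that yields a central limit theorem from (A1) alone, a convexity argument that identifies the matrix variational problem, and a passage from approximate to exact separation.

## 2. Preliminaries

The constants $c,C>0$ do not depend on $d$. We write $\|\cdot\|_p$ for the $L^p$ norm and $\|\cdot\|_*$ for the trace norm. We may assume $q\le8$.

Condition (A1) implies $\mathbb E|X^\top AX|\le C\|A\|_*$. A Gaussian vector satisfies $\mathbb E|W|\ge c\|W\|$ and $\mathbb E|W|^q\le C\|W\|^q$. We use the Efron–Stein inequality in the form $\operatorname{Var}f\le\sum_j\mathbb E(f-f_j)^2$, where $f_j$ does not depend on the $j$-th observation.

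The proofs of the theorems use one result that is not in textbooks.

**Lemma 6** [Guédon–Litvak–Pajor–Tomczak-Jaegermann]. Suppose that $X$ satisfies (A1), $|X|\le C\sqrt d$, and $n\asymp d$. Then whp $\|\sum_{i\le n}X_iX_i^\top\|_{\rm op}\le C'n$. For every $\theta>0$ there is $\kappa>0$ such that, whp, all $a\in\mathbb R^n$ with at most $\kappa n$ nonzero entries satisfy
$$\Big|\,\big|\textstyle\sum_i a_iX_i\big|^2-\sum_i a_i^2|X_i|^2\Big|\le\theta n|a|^2.$$

This is their Theorem 2.1 with $p=q$ and $t=n^s$, where $2/q<s<1/2$, applied with $k=n$ and with $k=\lfloor\kappa n\rfloor$.

## 3. Proof of Theorem 3

We drop the subscript $\lambda$. Until §3.6 we assume that $|X|\le C\sqrt d$, that $\ell(0,\xi)\le C$, and that the first three derivatives of $\ell$ in $t$ are bounded. The loss may depend on all of $\xi$. Write $\ell_k=\ell(\cdot,\xi_k)$.

### 3.1 Removing one observation

Take a pool of $2n$ independent observations, the first $n$ being the sample. Let $\Omega$ be the event $\|\sum_{k\le2n}X_kX_k^\top\|_{\rm op}\le Cn$, which holds whp. On $\Omega$,
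$$\Big|\frac1n\sum_kc_kX_k\Big|^2\le\frac Cn\sum_kc_k^2.\tag{3}$$
Put $r=q/2\in(2,4]$. Write $A=O_r(a)$ if $\|A1_\Omega\|_r\le Ca$.

A *variant* is an objective
$$\frac1n\sum_{k\in\mathcal S}\ell_k(X_k\cdot w)+\frac\lambda2|w|^2-v\cdot w,$$
with deterministic $\mathcal S\subset[2n]$ and deterministic tilt $|v|\le1$. Let $w$ be its minimizer and $G$ the inverse Hessian there. For $j\in\mathcal S$, let $w_j$ and $G_j$ be the same objects with observation $j$ removed. They are independent of $\xi_j$.

Let $\tilde G$ be the inverse Hessian of the objective without $j$, evaluated at $w$. Put $u_j=\ell_j'(X_j\cdot w)$. Strong convexity gives the deterministic bounds
$$|w|\le C,\qquad \|G\|_{\rm op}\le1/\lambda,\qquad |w-w_j|\le C/\sqrt n.$$
The Sherman–Morrison formula gives
$$GX_j=\frac{\tilde GX_j}{1+\ell_j''(X_j\cdot w)\,X_j^\top\tilde GX_j/n}.\tag{4}$$

**Lemma 7.** Uniformly over variants, $j\in\mathcal S$ and deterministic unit vectors $a$:

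(i) $w-w_j=-\frac{u_j}nG_jX_j+e$, where $|e|=O_r(1/n)$.

(ii) $\|\tilde G-G_j\|_{\rm op}\to0$ in probability.

(iii) $X_j\cdot Ga=O_r(1)$.

*Proof.* Sums run over $k\in\mathcal S\setminus\{j\}$. Put $\zeta_k=X_k^\top G_jX_j/\sqrt n$ and $\bar\zeta=(\frac1n\sum\zeta_k^4)^{1/2}$. Conditionally on all observations except $j$, (A1) bounds each $\zeta_k$ in $L^q$, and hence $\bar\zeta$ in $L^r$. We now work on $\Omega$.

The objective without $j$ has gradient $-u_jX_j/n$ at $w$. By Taylor's formula, its gradient at $w_j-\frac{u_j}nG_jX_j$ is
$$-u_jX_j/n+\frac1n\sum c_kX_k,\qquad |c_k|\le C\zeta_k^2/n.$$
Strong convexity and (3) give $|e|\le C\bar\zeta/n$. This proves (i).

It follows that $\tilde G^{-1}-G_j^{-1}=\frac1n\sum\epsilon_kX_kX_k^\top$, where
$$|\epsilon_k|\le C|X_k\cdot(w-w_j)|\le C(|\zeta_k|+\bar\zeta)/\sqrt n.$$
Since $\max_k|\zeta_k|=O_{\mathbb P}(n^{1/q})$, we obtain (ii).

By (4), $|X_j\cdot Ga|\le|X_j\cdot G_ja|+C\sqrt n\,|(\tilde G-G_j)a|$. The first term is bounded in $L^q$. The resolvent identity and (3) give
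$$n|(\tilde G-G_j)a|^2\le C\sum\pi_k(\zeta_k^2+\bar\zeta^2),\qquad\pi_k=(X_k\cdot G_ja)^2/n.$$
The weights $\pi_k$ do not depend on $\xi_j$, and $\Omega\subset\{\sum\pi_k\le C\}$. The conditional Minkowski inequality in $L^{r/2}$ proves (iii). ∎

### 3.2 Self-averaging

**Lemma 8.** Take a bounded number of variants. Let $\Psi$ be a deterministic function of their minimizers and of a bounded number of vectors $Ga$, where $G$ belongs to an untilted variant and $a$ is a deterministic unit vector. Suppose that the gradient of $\Psi$ and the operator norm of its Hessian are bounded on bounded sets, uniformly in $d$. Then $\operatorname{Var}\Psi\to0$, uniformly over these choices.

*Proof.* First suppose that $\Psi$ depends only on minimizers $w^s$. Removing observation $j$ changes it by
$$\Delta_j=\sum_sg_s\cdot(w^s-w^s_j)+O(1/n),$$
where the gradients $g_s$ are bounded and independent of $\xi_j$. Lemma 7(i) and (A1) give $\Delta_j=O_r(1/n)$. Also $|\Delta_j|\le C/\sqrt n$ always. Efron–Stein gives $\operatorname{Var}\Psi\le C/n+C\,\mathbb P(\Omega^c)\to0$.

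To handle $Ga$, let $w(t)$ be the minimizer with tilt $ta$, where $0<t\le1$. The gradient of the tilted objective at $w+tGa$ is $\frac1n\sum c_kX_k$, where
$$|c_k|\le C\min(|x_k|,x_k^2)\le C|x_k|^{r/2},\qquad x_k=tX_k\cdot Ga.$$
Both $Ga$ and $(w(t)-w)/t$ have norm at most $1/\lambda$. By strong convexity, (3) and Lemma 7(iii),
$$\mathbb E\Big|\frac{w(t)-w}t-Ga\Big|^2\le Ct^{r-2}+o(1).$$
Replace each $Ga$ in $\Psi$ by this difference quotient. Apply the first case for fixed $t$, and then let $t\downarrow0$. ∎

From now on $w_j$, $G_j$ and $u_j$ refer to the original problem. Put
$$m=\mathbb E\hat w,\qquad T=\mathbb EG_j/n,\qquad\tau=X^\top TX\in[0,C].$$
Apply Lemma 8 to $a'\cdot G_ja$ and condition on $X_j$. Uniformly over deterministic $A$ with $\|A\|_{\rm op}\le1$, this gives
$$X_j^\top G_jAX_j/n-X_j^\top TAX_j\to0\quad\text{in }L^2.\tag{5}$$

Let $U(s,\xi)$ be the unique solution $u$ of $u=\ell'(s-\tau u,\xi)$. Its derivative in $s$ is $U'=\ell''/(1+\tau\ell'')\ge0$, with $\ell''$ evaluated at $s-\tau U$. The functions $U,U',U''$ are bounded.

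Lemma 7(i) and (5) give
$$X_j\cdot\hat w=X_j\cdot w_j-\tau_ju_j+o_{\mathbb P}(1),\quad\text{and so}\quad u_j=U(X_j\cdot w_j,\xi_j)+o_{\mathbb P}(1).\tag{6}$$
Both errors are bounded. So is $\sqrt n|e|$ in Lemma 7(i). Therefore
$$\mathbb E|\hat w-w_j-Y_j/n|^2=o(1/n),\qquad Y_j=-U(X_j\cdot w_j,\xi_j)\,G_jX_j.\tag{7}$$

### 3.3 A central limit theorem

**Lemma 9.** There is a matrix $0\preceq Q\preceq CI/n$ with $\|\operatorname{Cov}\hat w-Q\|_*\to0$ and the following property. Let $W_1\sim\mathcal N(m,Q)$. Let $(b,b')$ be independent of the sample and of $W_1$, with both second-moment matrices at most $CI$. Conditionally on $(b,b')$, the pairs $(b\cdot\hat w,b'\cdot\hat w)$ and $(b\cdot W_1,b'\cdot W_1)$ can be coupled so that their difference tends to $0$ in $L^1$.

*Proof.* Let $\mathbb E_j$ denote conditional expectation given $\xi_1,\dots,\xi_j$. We have $(\mathbb E_j-\mathbb E_{j-1})w_j=0$. So (7) and orthogonality of martingale increments give
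$$\mathbb E|\hat w-m-M|^2\to0,\qquad M=\frac1n\sum_j(\mathbb E_j-\mathbb E_{j-1})Y_j.$$
Put $Q=\mathbb EMM^\top$. Then $\|\operatorname{Cov}\hat w-Q\|_*\to0$.

For a unit vector $a$, (A1) gives $\mathbb E|a\cdot Y_j|^q\le C$. Hence $Q\preceq CI/n$, and the martingale $\sqrt n\,a\cdot M$ satisfies Lyapunov's condition.

Its $j$-th conditional variance is $n^{-1}\big(\mathbb E_{j-1}\Psi_2-(\mathbb E_{j-1}\Psi_1)^2\big)$, where
$$\Psi_1=\mathbb E_\xi\big[U(X\cdot w_j,\xi)\,X\cdot G_ja\big],$$
$$\Psi_2=\mathbb E_\xi\big[U(X\cdot w_j,\xi)\,U(X\cdot w_j',\xi)\,(X\cdot G_ja)(X\cdot G_j'a)\big].$$
Here $\mathbb E_\xi$ integrates a fresh observation, and $w_j',G_j'$ are computed with $\xi_{j+1},\dots,\xi_n$ replaced by independent copies.

The first two directional derivatives of $\Psi_1$ and $\Psi_2$ involve at most four linear forms in $X$, so (A1) bounds them. By Lemma 8, both are within $o(1)$ of their means in $L^2$, uniformly in $j$ and $a$. The total conditional variance is thus $n\,a^\top Qa+o_{\mathbb P}(1)$.

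Apply the martingale central limit theorem and the Cramér–Wold device along subsequences. For each fixed $K$, the laws of $(x\cdot M,x'\cdot M)$ and $(x\cdot(W_1-m),x'\cdot(W_1-m))$ are then at bounded-Lipschitz distance $o(1)$, uniformly over $|x|,|x'|\le K\sqrt d$.

Finally, $\mathbb P(|b|>K\sqrt d)\le C/K^2$ and $\mathbb E(b\cdot(\hat w-m-M))^2\to0$, and likewise for $b'$. This gives a coupling whose error tends to $0$ in probability. All the variables are bounded in $L^2$, so the error tends to $0$ in $L^1$. ∎

The lemma also holds for $w_n$, since $|\hat w-w_n|\le C/\sqrt n$. As $\xi_n$ is independent of $w_n$, we may then take $b=X_n$ and $b'=AX_n$.

### 3.4 Three equations

Take $W_1$ independent of $\xi$. Put $u=U(X\cdot W_1,\xi)$, $u'=U'(X\cdot W_1,\xi)$ and
$$B=\mathbb E\,u'XX^\top,\qquad\Gamma=\mathbb E\,u^2XX^\top,\qquad H=\lambda I+B.$$
These matrices are bounded in operator norm, and $H\succeq\lambda I$. We claim that
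$$|\lambda m+\mathbb EuX|\to0,\qquad\|HT-I/n\|_*\to0,\qquad\|HQ-\Gamma T\|_*\to0.\tag{8}$$

For the first claim, take expectations in the stationarity equation $\lambda\hat w+\frac1n\sum u_kX_k=0$ and test against a unit vector. Then use exchangeability, (6) and Lemma 9.

For the other two, let $\|A\|_{\rm op}\le1$. The identity $G^{-1}G=I$ and exchangeability give
$$\frac{\operatorname{tr}A}n=\frac\lambda n\mathbb E\operatorname{tr}(AG)+\frac1n\mathbb E\big[\ell_n''(X_n\cdot\hat w)\,X_n^\top GAX_n\big].$$
The first term is $\lambda\operatorname{tr}(AT)+o(1)$, by Lemma 7(ii) and because $G-\tilde G$ has rank at most one. By (4)–(6) and Lemmas 7(ii) and 9, the second term is
$$\mathbb E[u'X^\top TAX]+o(1)=\operatorname{tr}(ABT)+o(1).$$
Taking the supremum over $A$ proves the second claim.

Next multiply the stationarity equation by $(\hat w-m)^\top A$ and take expectations:
$$0=\lambda\operatorname{tr}(A\operatorname{Cov}\hat w)+\mathbb E[u_n(w_n-m)\cdot AX_n]+\mathbb E[u_n(\hat w-w_n)\cdot AX_n].$$
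By (6) and Lemma 9, the middle term is $\mathbb E[u(W_1-m)\cdot AX]+o(1)$. Gaussian integration by parts turns this into $\operatorname{tr}(ABQ)+o(1)$. By (5)–(7) and Lemma 9, the last term is $-\operatorname{tr}(A\Gamma T)+o(1)$. This proves the third claim.

### 3.5 Identifying the variational problem

Put $T_0=H^{-1}/n$ and $Q_0=nT_0\Gamma T_0$. By (8), $\|T-T_0\|_*\to0$ and $\|Q-Q_0\|_*\to0$. Put $\sigma=(X^\top QX)^{1/2}$ and $\sigma_0=(X^\top Q_0X)^{1/2}$. Then
$$\mathbb E(\sigma-\sigma_0)^2\le\mathbb E|\sigma^2-\sigma_0^2|\to0.$$

Given any standard normal $g$ independent of $\xi$, we realize $u$ as $U(X\cdot m+\sigma g,\xi)$, and similarly $u'$. Define
$$p=X\cdot m+\sigma g-\tau u,\qquad V_0=-uT_0X.$$
Then $u=\ell'(p,\xi)$ and $n\,\mathbb EV_0V_0^\top=Q_0$.

By (6) and Lemma 9,
$$\mathbb E\min R=\Phi+o(1),\qquad\Phi:=\mathbb E\,\ell(p,\xi)+\tfrac\lambda2(|m|^2+\operatorname{tr}Q_0).$$
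Removing observation $j$ changes $\min R$ by at most $\ell_j(X_j\cdot w_j)/n$. Hence $\operatorname{Var}(\min R)=O(1/n)$. For (a), it remains to show $F=\Phi+o(1)$.

**Upper bound.** Take $W_0\sim\mathcal N(m,Q_0)$ independent of $\xi$. Choose $g$ with $X\cdot(W_0-m)=\sigma_0g$, using extra randomness where $\sigma_0=0$. Then $(W_0,V_0)$ is $n$-admissible, and $X\cdot(W_0+V_0)-p\to0$ in $L^1$. So $F\le\Phi+o(1)$.

**Lower bound.** Let $(W,V)$ be $n$-admissible with $W\sim\mathcal N(m',Q')$ and $J(W,V)\le F+1$. Then $\|W\|\le C$. Put $\sigma'=(X^\top Q'X)^{1/2}$. This time choose $g$ with $X\cdot(W-m')=\sigma'g$, and build $u,p,V_0$ from this $g$. With $\Lambda=n\,\mathbb EVV_0^\top$, admissibility gives
$$\begin{pmatrix}Q'&\Lambda\\\Lambda^\top&Q_0\end{pmatrix}\succeq n\,\mathbb E\begin{pmatrix}V\\V_0\end{pmatrix}\begin{pmatrix}V\\V_0\end{pmatrix}^{\!\top}\succeq0.\tag{9}$$
In particular $X^\top\Lambda X\le\sigma'\sigma_0$.

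Convexity of $\ell$ at $p$ gives
$$\mathbb E\,\ell(X\cdot(W+V),\xi)-\mathbb E\,\ell(p,\xi)\ge\mathbb EuX\cdot(m'-m)+\mathbb Eug(\sigma'-\sigma)+\mathbb EuX\cdot V+\mathbb E\tau u^2.$$
We evaluate the four terms using (8), integration by parts in $g$, the inequality $u'\ge0$, and the identity $uX=-nHV_0$:
$$\begin{aligned}
\mathbb EuX\cdot(m'-m)&=-\lambda m\cdot(m'-m)+o(1),\\
\mathbb Eug(\sigma'-\sigma)&=\mathbb Eu'\sigma(\sigma'-\sigma)\ge\operatorname{tr}\big(B(\Lambda-Q_0)\big)-o(1),\\
\mathbb EuX\cdot V&=-\operatorname{tr}(H\Lambda),\\
\mathbb E\tau u^2&=\operatorname{tr}(T\Gamma)=\operatorname{tr}(HQ_0)+o(1).
\end{aligned}$$
The terms containing $B$ cancel. Adding the penalties yields
$$J(W,V)-\Phi\ge\tfrac\lambda2\big(|m'-m|^2+\operatorname{tr}(Q'+Q_0-2\Lambda)\big)-o(1).$$
By (9), $\Lambda$ is the cross-covariance of a Gaussian coupling of $W$ and $W_0$. Writing $\mathcal W_2$ for the quadratic Wasserstein distance, we obtain
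$$J(W,V)\ge\Phi+\tfrac\lambda2\mathcal W_2(W,W_0)^2-o(1).\tag{10}$$
This proves (a).

For (b), we may mollify $\varphi$ in its first argument. Lemma 8 then applies to $\mathbb E_{b,\omega}\varphi(b\cdot\hat w,\omega)$ and to $|\hat w|^2$. By Lemma 9 and $\|Q-Q_0\|_*\to0$, their means agree up to $o(1)$ with the corresponding quantities for $W_0$. By (10), a pair with $J\le F+\delta$, where $\delta\le1$, therefore satisfies (b) with errors at most
$$\sqrt{2L\delta/\lambda}+o_{\mathbb P}(1).\tag{11}$$

### 3.6 Removing the extra assumptions

For large $K$, define
$$\ell^K(t,\xi)=1\{|X|\le K\sqrt d,\ |y|\le K\}\,\inf_s\{\ell(s,y)+K|t-s|\},\qquad\psi=\ell-\ell^K\ge0.$$
The infimum clips the derivative of $\ell$ to $[-K,K]$. This has two consequences.

1. If $\ell^K$ strictly decreases along a segment, then $\psi$ does not increase along it.
2. If $W$ is independent of $\xi$ and $\mathbb E|W|^4\le C$, then $\mathbb E\psi(X\cdot W,\xi)\le\delta_K$, where $\delta_K\to0$ uniformly in $d$.

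For the second, note that $|\ell'(t,y)|\le C(1+|t|+|y|)$. So $\psi$ vanishes unless $|X|>K\sqrt d$ or $1+|t|+|y|>cK$. Now apply the Cauchy–Schwarz and Markov inequalities.

Use a superscript $K$ for the problems with loss $\ell^K$. Comparison with $w=0$ gives $\mathbb E|w_j^K|^4\le C$, uniformly in $K$. If $w_j^K\ne w^K$, then along the segment from $w_j^K$ to $w^K$ the full objective decreases, while the objective without $j$ strictly increases. So the $j$-th loss strictly decreases.

The two facts above now give $\mathbb E[R(w^K)-R^K(w^K)]\le\delta_K$. Since $R^K\le R$, it follows that
$$\mathbb E|\min R-\min R^K|\le\delta_K,\qquad\mathbb E|\hat w-w^K|^2\le2\delta_K/\lambda.$$

Next take a nearly optimal pair for $J^K$. Replace $V$ by $tV$, where $t$ is the smallest minimizer of $\ell^K(X\cdot W+tX\cdot V,\xi)$ on $[0,1]$. The pair remains admissible, and the same two facts give $F^K\le F\le F^K+\delta_K$. In particular, a pair as in (b) has $J^K\le F^K+\delta_K+o(1)$.

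Finally, convolve $\ell^K$ with a smooth probability density supported in $[-K^{-2},K^{-2}]$. This changes it by at most $1/K$. After setting $X=0$ where the indicator vanishes, §§3.1–3.5 apply. The constant in (11) does not depend on $K$. Letting $d\to\infty$ and then $K\to\infty$ proves Theorem 3. ∎

## 4. Exact constraints and the proof of Theorem 4

Theorem 3 controls average violations, whereas separability requires every constraint to hold. The next two lemmas close this gap, first for the sample and then for admissible pairs. We assume (A1) and (A2).

**Lemma 10.** If $n\asymp d$, then whp, for all $|w|\le1$ and all $\gamma$,
$$\hat\gamma\ge\gamma-C\Big(\frac1n\sum_i(\gamma-Z_i\cdot w)_+^2\Big)^{1/2}.$$

*Proof.* As in [Montanari–Ruan–Saeed–Sohn], we show that the dual solution is spread out. By the minimax theorem, $\hat\gamma=\min_a|\sum a_iZ_i|$ over probability vectors $a$. Let $a$ be optimal. Uniform weights and Lemma 6 show that $\hat\gamma\le C$.

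Write $a=a'+a''$, where $a'$ keeps the $k=\lfloor\kappa n\rfloor$ largest entries. Then $|a''|\le k^{-1/2}$, so $|\sum a_i''Z_i|\le C$. For a small fixed $\kappa$, Lemma 6 and (A2) give
$$c\sqrt n\,|a'|\le\Big|\sum a_i'Z_i\Big|\le\hat\gamma+C.$$
Thus $|a|\le C/\sqrt n$. Now use
$$\hat\gamma\ge\sum a_iZ_i\cdot w\ge\gamma-\sum a_i(\gamma-Z_i\cdot w)_+$$
and the Cauchy–Schwarz inequality. ∎

**Shrinking.** Given an admissible pair and $\gamma\ge0$, we may multiply $V$ by a random factor in $[0,1]$ so that
$$0\le Z\cdot V\le(\gamma-Z\cdot W)_+,$$
without increasing the *violation* $(\gamma-Z\cdot(W+V))_+$. This preserves admissibility. If $\gamma$ and $\|W\|$ are bounded, then both $Z\cdot V$ and the violation are now bounded in $L^q$. By interpolation, a violation that is small in $L^1$ is small in $L^4$.

**Lemma 11.** Let $(W,V)$ be $N$-admissible with $N\asymp d$. Let $\Theta\sim\mathcal N(0,I/d)$ be independent of everything else. For $\varepsilon,s>0$ and $\gamma\ge0$, put
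$$\rho=(\gamma-Z\cdot(W+V+s\Theta))_+.$$
There is a constant $c_0>0$ such that, if $\|\rho\|_4\le c_0s\sqrt\varepsilon$, then some $N/(1+\varepsilon)$-admissible pair $(W+s\Theta,V')$ has $Z\cdot(W+s\Theta+V')\ge\gamma$ almost surely.

*Proof.* Take $V'=V+\rho Z/|Z|^2$. For a unit vector $a$,
$$\frac N{1+\varepsilon}\mathbb E(a\cdot V')^2\le N\,\mathbb E(a\cdot V)^2+\frac N\varepsilon\,\mathbb E\frac{\rho^2(a\cdot Z)^2}{|Z|^4}\le a^\top\operatorname{Cov}(W)a+\frac{C\|\rho\|_4^2}{\varepsilon d}.$$
The last term is at most $s^2/d$ when $c_0$ is small. ∎

In applying this lemma we use $|Z\cdot\Theta|\le L|g|$, where $g$ is a standard normal independent of $(Z,W,V)$.

**Proof of Theorem 4.** Admissible pairs satisfy $\|Z\cdot(W+V)\|_2\le C\|W\|$, so $0\le\gamma_*\le C$. We apply Theorem 3 with the loss $(\gamma-t)_+^2$.

*Lower bound.* For $\gamma=\gamma_*$ we have $F_\lambda\le\lambda/2$. Hence $|\hat w_\lambda|\le1+o_{\mathbb P}(1)$, and the average squared violation of $\hat w_\lambda$ is at most $\lambda/2+o_{\mathbb P}(1)$. Rescale $\hat w_\lambda$ into the unit ball. Lemma 10 gives $\hat\gamma\ge\gamma_*-C\sqrt\lambda-o_{\mathbb P}(1)$. Let $\lambda\downarrow0$.

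*Upper bound.* Suppose that, along a subsequence, $\hat\gamma\ge\gamma:=\gamma_*+\delta$ with probability bounded below, for a fixed $\delta>0$. On this event $\min R_\lambda\le\lambda/2$. So $F_\lambda\le\lambda/2+o(1)$ for every fixed $\lambda$.

Let $\lambda\to0$ slowly and shrink. We obtain $n$-admissible pairs with $\|W\|\le1+o(1)$ and violation $o(1)$ in $L^4$. The pair $(W,V/\sqrt{1+\varepsilon})$ is $(1+\varepsilon)n$-admissible, and its violation is at most $C\varepsilon+o(1)$ in $L^4$.

Apply Lemma 11 to this pair, with $s=\varepsilon^{1/4}$ and target $\gamma-\delta/2$. Its hypothesis holds for small $\varepsilon$ and large $d$, because
$$\|\rho\|_4\le C\varepsilon+o(1)+\|(Ls|g|-\delta/2)_+\|_4\le c_0\varepsilon^{3/4}.$$
Hence $\gamma_*\ge(\gamma_*+\delta/2)/\sqrt{1+s^2}-o(1)$. For small $\varepsilon$ this is a contradiction. ∎

## 5. Proofs of Theorems 1 and 5

We now assume (A1)–(A4). The key lemma says that a small reduction of $N$ turns an approximate solution into an exact solution with positive margin.

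**Lemma 12.** Let $N\asymp d$ and $\varepsilon>0$. There are $\eta,\gamma>0$ such that the following holds for large $d$. If some $N$-admissible pair has
$$\|W\|=1,\qquad\mathbb E(Z\cdot(W+V))_-\le\eta,$$
then some $N/(1+\varepsilon)^2$-admissible pair has $\|W'\|=1$ and $Z\cdot(W'+V')\ge\gamma$ almost surely.

*Proof.* First shrink $V$ with target $0$. By (A3), $\mathbb E(Z\cdot W)_-\ge c$. So $\mathbb E|Z\cdot V|\ge c/2$ when $\eta$ is small.

Let $Q=\operatorname{Cov}W$. Let $P$ project onto the eigenvectors of $Q$ with eigenvalue at least $\theta/d$, and let $k$ be its rank. Admissibility and Cauchy–Schwarz give
$$\mathbb E|Z\cdot(I-P)V|\le C\sqrt\theta,\qquad\mathbb E|Z\cdot PV|\le\|PZ\|\,\|V\|\le C\sqrt{k/d}.$$
Thus $k\ge\theta d$ for a small constant $\theta$.

For $0<\beta\le\theta$, the event $\mathcal A=\{|PZ|\ge c_\beta\sqrt d\}$ has probability at least $1-\beta$, by (A4). Put
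$$V_1=V+\delta\,1_{\mathcal A}\,PZ/|PZ|^2.$$
The added vector has second-moment matrix at most $C_\beta\delta^2P/d^2\preceq C_\beta'\delta^2Q/N$. So $(W,V_1)$ is $N/(1+\varepsilon)$-admissible for small $\delta=\delta(\beta,\varepsilon)>0$. Also $Z\cdot V_1=Z\cdot V+\delta1_{\mathcal A}$.

Apply Lemma 11 to $(W,V_1)$ with target $s$. Here
$$\|\rho\|_4\le C\beta^{1/4}s+\|(s(1+L|g|)-\delta)_+\|_4+\|(Z\cdot(W+V))_-\|_4.$$
Choose $\beta$, $\delta$, $s$ and $\eta$ small, in that order. Each term is then at most $c_0s\sqrt\varepsilon/3$. Normalizing the resulting pair gives $\gamma=s/\sqrt{1+s^2}$. ∎

### Formula (1)

Fix $W\sim\mathcal N(m,Q)$. By conditional expectation, we may take $V$ to be a function of $(Z,W)$. Consider the set of matrices that dominate $\mathbb EVV^\top$ for some $V\in L^2$ with $Z\cdot(W+V)\ge0$. It is nonempty and convex. It is closed by weak compactness in $L^2$.

By separation, this set contains $Q/N$ exactly when
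$$\operatorname{tr}(AQ)/N\ge\inf_V\mathbb EV^\top AV\qquad\text{for all }A\succeq0.$$
It suffices to test $A\succ0$, as one sees by adding a vanishing multiple of $I$. For $A=T^{-1}$, pointwise minimization shows that the infimum is $\mathbb E[(Z\cdot W)_-^2/Z^\top TZ]$. This proves (1).

### Bounds on $n_*$

A pair in the definition of $n_*$ satisfies $c\le\mathbb E|Z\cdot V|\le L\sqrt{d/N}$. Hence $n_*\le Cd$.

For the lower bound we use a regularized form of Tyler's scatter equation. Let $k=(1-\varepsilon)d$ and $\mu>0$. The function
$$\log\det T-\mu\operatorname{tr}T-k\,\mathbb E\log(1+Z^\top TZ)$$
attains a maximum on $T\succ0$. With $\tau=Z^\top TZ$, a maximizer satisfies
$$T^{-1}=\mu I+k\,\mathbb E\frac{ZZ^\top}{1+\tau},\qquad\text{and hence}\qquad\mu\operatorname{tr}T\ge d-k.$$

Take $W\sim\mathcal N(0,T)$ and $V=(Z\cdot W)_-\,TZ/(1+\tau)$. Then
$$\mathbb EVV^\top=T\,\mathbb E\frac{\tau ZZ^\top}{2(1+\tau)^2}\,T\preceq\frac T{2k},\qquad\mathbb E(Z\cdot(W+V))_-\le\mathbb E\frac{\sqrt\tau}{1+\tau}\le1.$$
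As $\mu\downarrow0$ we have $\|W\|\to\infty$. After normalization, Lemma 12 gives $n_*\ge2k/(1+\varepsilon)^2$ for large $d$. Thus $n_*\ge(2-o(1))d$.

### Proof of Theorem 1(a)

By monotonicity, take $n=\lfloor(1-\varepsilon)n_*\rfloor$. The definition of $n_*$ supplies a pair with no violation for $N=(1-\varepsilon/2)n_*$. Lemma 12, with a smaller $\varepsilon$, shows that $\gamma_*\ge c(\varepsilon)>0$ at sample size $n$. Theorem 4 completes the proof. ∎

### Above the threshold

To exclude separators with vanishing or zero margin, we need one more estimate. Its second half uses the small-ball method of [Koltchinskii–Mendelson].

**Lemma 13.** If $n\ge3d/2$, then whp every unit vector $w$ has $|Z_i\cdot w|\ge c$ for at least $cd$ indices $i$.

*Proof.* Fix a small $\varepsilon>0$. For $i\le(1-\varepsilon)d$, (A4) shows that $Z_i$ is at distance at least $c_\varepsilon\sqrt d$ from the span of its predecessors, with conditional probability at least $1-\varepsilon$. By Azuma's inequality, whp this happens for $k\ge(1-3\varepsilon)d$ indices.

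The Gram matrix of these $k$ vectors has determinant at least $(c_\varepsilon^2d)^k$. Its eigenvalues are at most $Cd$, by Lemma 6. So for small $\delta=\delta(\varepsilon)$, at most $\varepsilon d$ of them lie below $\delta d$.

For $\mathcal J\subset[d]$ with $|\mathcal J|\le\varepsilon d$, put
$$\Sigma_{\mathcal J}=\sum_{i\in[d]\setminus\mathcal J}Z_iZ_i^\top,\qquad\mathcal K_{\mathcal J}=\{w:\ |w|=1,\ w^\top\Sigma_{\mathcal J}w\le\varepsilon\delta d\}.$$
Let $P_{\mathcal J}$ project onto the eigenvectors of $\Sigma_{\mathcal J}$ with eigenvalue below $\delta d$. By interlacing, its rank is at most $5\varepsilon d$. Every $w\in\mathcal K_{\mathcal J}$ has $|(I-P_{\mathcal J})w|\le\sqrt\varepsilon$.

Condition on the first $d$ observations, and consider the next $n'=\lfloor d/2\rfloor$. Let $f(t)=\min(1,|t|)$. By (A1) and (A3), $\mathbb Ef(Z\cdot w)\ge c_1$ for all unit $w$, with $c_1$ independent of $\varepsilon$.

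Let $v=\frac1{n'}\sum\pm Z_i$ over this second block, with independent random signs. Then $\mathbb Evv^\top\preceq CI/d$. Symmetrization and contraction give
$$\mathbb E\sup_{w\in\mathcal K_{\mathcal J}}\Big(\mathbb Ef(Z\cdot w)-\frac1{n'}\sum f(Z_i\cdot w)\Big)\le2\,\mathbb E\big(|P_{\mathcal J}v|+\sqrt\varepsilon\,|v|\big)\le C\sqrt\varepsilon.$$
For small $\varepsilon$, the bounded differences inequality shows that the empirical average is at least $c_1/2$ throughout $\mathcal K_{\mathcal J}$, except with probability $e^{-c_2d}$. The constant $c_2$ is independent of $\varepsilon$. There are at most $(e/\varepsilon)^{\varepsilon d}$ sets $\mathcal J$, so a union bound applies for small $\varepsilon$.

Now let $w$ be a unit vector. Either $|Z_i\cdot w|\ge\sqrt{\varepsilon\delta}$ for more than $\varepsilon d$ indices $i\le d$, or $w$ lies in some $\mathcal K_{\mathcal J}$. In the second case, $|Z_i\cdot w|\ge c_1/4$ for at least $c_1n'/4$ indices of the second block. ∎

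**Proof of Theorems 5 and 1(b).** Let $n\asymp d$ and $n\ge(1+\varepsilon)n_*$. Then $n\ge3d/2$ for large $d$. Lemma 12, the definition of $n_*$ and homogeneity give $\eta>0$ such that every $n$-admissible pair satisfies
$$\mathbb E(Z\cdot(W+V))_-\ge\eta\|W\|.$$
The logistic loss dominates $t_-$, and $F_\lambda\le\log2$. So for every $\lambda\ge0$, nearly optimal pairs have $\|W\|\le(\log2+o(1))/\eta$. It follows that $0\le F_\lambda-F_0\le C\lambda$.

By Theorem 3(b), for each fixed $\lambda>0$, whp
$$|\hat w_\lambda|\le1/\eta,\qquad|\nabla R_0(\hat w_\lambda)|=\lambda|\hat w_\lambda|\le\lambda/\eta.$$

Let $c$ be the constant of Lemma 13. By Lemma 6, there is a constant $C'$ such that every $w$ with $|w|\le1+1/\eta$ has $|Z_i\cdot w|\le C'$ for all but $cd/2$ indices. The second derivative of the loss is bounded below on $[-C',C']$. So by Lemma 13, $R_0$ is $c'$-strongly convex on this ball, with $c'$ independent of $\lambda$.

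For small $\lambda$, the convex function $R_0$ therefore has a unique global minimizer, within distance $2\lambda/(c'\eta)$ of $\hat w_\lambda$. In particular $|\min R_0-\min R_\lambda|\le C\lambda$. Theorem 3(a), followed by $\lambda\downarrow0$, completes the proof of Theorem 5.

If some $w\ne0$ had $Z_i\cdot w\ge0$ for all $i$, then $\hat w_0+w$ would be a second minimizer. This proves Theorem 1(b) for $n\asymp d$. Larger $n$ follow by monotonicity. ∎

## 6. Proof of Corollary 2

Condition $Z$ on $|Z|\ge\sqrt d/L$, and rescale it to have norm $\sqrt d$. For $n=O(d)$, conditioning changes the law of the sample by $o(1)$ in total variation. Rescaling preserves signs, and undoing it reduces a positive margin by at most a factor $L$.

By (2), $|Z|^2/d\to1$ in probability. Under the natural coupling, each unit marginal thus changes by $o(1)$ in $L^2$. So (A1), (A3) and (2) persist, with new constants. By (A1) and (A3), $c\le h\le1/2$, and the minimum defining $h$ is attained at some $|m|\le C$. Hence $h$ changes by $o(1)$.

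Condition (2) implies (A4). It remains to prove $n_*=(1+o(1))d/h$ when $|Z|=\sqrt d$.

**Lower bound.** Take a minimizer $m$. Set $W\sim\mathcal N(m,I/d)$, $V=(Z\cdot W)_-Z/d$ and $N=d/h$. Then $Z\cdot(W+V)\ge0$. By (2), uniformly over $\|A\|_{\rm op}\le1$,
$$N\,\mathbb EV^\top AV=h^{-1}\,\mathbb E\big[(Z\cdot W)_-^2\,Z^\top AZ/d\big]=\operatorname{tr}A/d+o(1).$$
Thus $N\,\mathbb EVV^\top=I/d+E$ with $\|E\|_*\to0$.

Add to $W$ an independent centered Gaussian vector whose covariance is the positive part of $E$. The pair becomes $N$-admissible, with violation $o(1)$ in $L^1$. After normalization, Lemma 12 gives $n_*\ge(1-o(1))d/h$.

**Upper bound.** Take a pair in the definition of $n_*$ with $N=n_*-1$, and let $Q=\operatorname{Cov}W$. Let $K\to\infty$ slowly. Let $P$ project onto the eigenvectors of $Q$ with eigenvalue at most $K/d$, and put $s^2=\operatorname{tr}(PQ)$. The rank of $I-P$ is at most $d/K$.

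Take $T=P+\sqrt K(I-P)$. Then $Z^\top TZ\ge d$ and $\mathbb EZ^\top TZ\le(1+o(1))d$. The criterion in the proof of (1), together with uniform integrability, gives
$$(N/d)\,\mathbb E(Z\cdot W)_-^2\le s^2+o(1).$$
In particular $s\ge c$, by (A3).

If $K$ grows slowly enough, (2) gives $Z^\top PQZ-s^2\to0$ in probability. Write $W$ as the sum of an $\mathcal N(0,PQ)$ vector and an independent vector $W_2$. Uniform integrability gives
$$\mathbb E(Z\cdot W)_-^2=\mathbb E(Z\cdot W_2+sg)_-^2+o(1)\ge s^2h-o(1).$$
Hence $Nh/d\le1+o(1)$. ∎

## 7. On the hypotheses

**Anticoncentration implies (A4).** Suppose that $\mathbb P(|a\cdot Z|\le t)\le\omega(t)+o(1)$ uniformly over unit vectors $a$, where $\omega(0+)=0$. Average over a uniform unit vector $a$ in the range of $P$. Markov's inequality gives
$$\mathbb P(|PZ|<c\sqrt d)\le\tfrac43\,\omega(2c/\sqrt\varepsilon)+o(1).$$

**(A4) cannot be dropped.** Split $\mathbb R^d$ into two orthogonal halves. Let $Z$ be uniform on the sphere of radius $\sqrt d$ in the first half with probability $2/3$, and in the second half otherwise. Then (A1)–(A3) hold. By Cover's theorem, strict separability ends at $n\sim3d/2$, while nonzero weak separators exist until $n\sim3d$. So no single threshold satisfies both (a) and (b).

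**Theorem 1 fails for $q<4$.** Fix $2<q<4$ and let $k=\lceil d^{q/2}\rceil$. Fix a typical realization of $k$ independent uniform points $x_j$ on the sphere of radius $\sqrt d$. Let $Z$ be uniform on $\{\pm x_j\}$.

Chevet's inequality gives
$$\sup_{|a|=1}\Big(\sum_j|a\cdot x_j|^q\Big)^{1/q}\le C(\sqrt d+k^{1/q}),$$
so (A1) holds with this $q$. Since $k/d\to\infty$, the Vapnik–Chervonenkis theorem for slabs gives $\mathbb P(|a\cdot Z|\le t)\le Ct+o(1)$ uniformly in $a$. With symmetry, this yields (A3) and (A4).

Moreover $\|\mathbb EZZ^\top-I\|_{\rm op}\to0$. So the pair $W\sim\mathcal N(0,I/d)$, $V=(Z\cdot W)_-Z/d$ shows that $n_*\ge(2-o(1))d$. But $d^2/k\to\infty$, so whp the first $d$ observations already contain an antipodal pair and are not separable.
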